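\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\disk{{\mathbb D}}

\def\B{{\mathcal B}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\cC{{\mathcal C}}

\def\d{{\delta}}
\def\w{{\omega}}
\def\G{{\Gamma}}
\def\D{{\Delta}}

\def\Mtilde{\widetilde{\M}}
\def\Mbar{\overline{\M}}
\def\Bbar{\overline{\B}}
\def\Bhat{{\widehat{\B}}}
\def\Fbar{\overline{F}}

\def\del{{\partial}}
\def\delbar{\overline{\partial}}
\def\bs{\backslash}
\def\bil#1#2{\langle #1,#2 \rangle}
\def\sing{{\mathrm{sing}}}
\def\e{{\mathbf e}}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Jac{\operatorname{Jac}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
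\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The Biextension Bundle of the Ceresa Cycle]
{An Elementary Computation of the Biextension Bundle of the Ceresa Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{moduli space of curves, Ceresa cycle, biextension, harmonic volume,
Moriwaki divisor}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Hain and Reed
\cite{hain-reed} that describes the biextension line bundle at the boundary of
$\M_g$, the moduli space of smooth complex projective curves of genus $g\ge 3$.
This is the metrized line bundle $\B$ attached to the Ceresa cycle $C-C^-$ in
$\Jac C$. Its definition is recalled in Section~\ref{biext}.

Let $\L$ be the determinant of the Hodge bundle, with the metric induced by
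$\|\w\|^2=\frac i2\int_C\w\wedge\overline\w$. Over $\M_g$ the bundles $\B$ and
$\L^{\otimes(8g+4)}$ are isomorphic, as will follow from Theorem~\ref{main}.
The logarithm of the ratio of their metrics is a function $\beta_g:\M_g\to\R$,
determined up to an additive constant. For functions on a punctured disk,
$f_1\sim f_2$ will mean that $f_1-f_2$ extends continuously to the origin.

\begin{bigtheorem}
\label{asym}
Let $X\to\disk$ be a family of stable curves of genus $g\ge3$ with smooth total
space. Suppose that $X_t$ is smooth for $t\neq0$ and that $X_0$ has one node.
\begin{enumerate}
\item If the node is non-separating, then
$$
\beta_g(X_t)\sim -g\log|t|-(4g+2)\log\log(1/|t|).
$$
\item If the node separates $X_0$ into curves of genera $h$ and $g-h$, then
$$
\beta_g(X_t)\sim -4h(g-h)\log|t|.
$$
\end{enumerate}
\end{bigtheorem}

As in \cite{hain-reed}, this is deduced from a statement about the
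Deligne--Mumford compactification $\Mbar_g$. Write $\D_0,\dots,\D_{[g/2]}$ for
its boundary divisors, $\d_h$ for the class of $\D_h$, and $\lambda$ for the
class of $\L$. The singular locus $\D_0^\sing$ of $\D_0$ consists of the curves
with at least two non-separating nodes.

\begin{bigtheorem}
\label{main}
Let $g\ge 3$. There is a unique extension of $\B$ to a line bundle $\Bbar$ on
$\Mbar_g$ whose metric is continuous over $\Mbar_g-\D_0^\sing$. In particular,
the metric is continuous along every holomorphic arc transverse to $\D_0$. It is
smooth over $\Mbar_g-\D_0$, and in $\Pic\Mbar_g$
$$
c_1(\Bbar)=(8g+4)\lambda-g\,\d_0-4\sum_{h=1}^{[g/2]}h(g-h)\,\d_h .
$$
\end{bigtheorem}

This is the class that occurs in Moriwaki's inequality \cite{moriwaki}. The
metric is known not to be continuous on all of $\Mbar_g$
\cite{hain:normal,brosnan-pearlstein}.

Only the proof is new. Hain and Reed obtain the extension across $\D_0$ from
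Lear's theorem on degenerating biextensions \cite{lear}. They take the
coefficient of $\lambda$ from a theorem of Morita \cite{morita}, compute that of
$\d_h$ with the Johnson homomorphism, and find that of $\d_0$ from the relation
of Cornalba and Harris \cite{corn-har}. Their theorem asserts continuity along
arcs, and boundedness in Theorem~\ref{asym}. Continuity on all of
$\Mbar_g-\D_0^\sing$ is a case of the general results of Brosnan and Pearlstein
\cite{brosnan-pearlstein} on admissible variations of mixed Hodge structure.

A second route to the asymptotics goes through Arakelov theory. Using Kawazumi's
computation of a second variation, de~Jong \cite{dejong:second} expressed
$\beta_g$ in terms of the Faltings and Kawazumi--Zhang invariants. Their
degenerations are studied, by means of Green's functions and theta functions, in
\cite{dejong:asymptotic,dejong-shokrieh,wilms}. This work gives more than we do,
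namely the constant terms and the behaviour in arbitrary degenerations.

Our argument uses none of these results. It has two steps.

The first is to write down a frame of $\B$ near the boundary. The periods of the
Ceresa cycle are integrals over annuli in the curve (Proposition~\ref{formula}).
All the periods that we need can be computed on annuli that keep away from the
nodes, so they extend holomorphically to the boundary. One term could make the
norm of the resulting frame unbounded, and Cauchy's theorem shows that its
coefficient vanishes on $\D_0$. No limit mixed Hodge structures are needed.

The second step is to find the degree of $\Bbar$ on three kinds of test curve.
On two of them the bundle is flat, and on the third its curvature is a multiple
of the theta form. This determines all the coefficients, Morita's $8g+4$ among
them, with no computation in the mapping class group.

Several ideas are borrowed. Proposition~\ref{formula} is a variant of B.~Harris's
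formula for harmonic volume \cite{harris,pulte}. Test curves were used to compute
pullbacks of theta divisors by Grushevsky and Zakharov \cite{grush-zak} and by
M\"uller \cite{muller}. The use of hyperelliptic curves is due to Hain and Reed.
The formula for the curvature of $\B$ and its positivity are known
\cite{hain-reed,hain:normal}; we include the short proofs. Brosnan and Pearlstein
pointed out that extending a holomorphic line bundle across $\D_0^\sing$ requires
an argument. Ours is Harvey's proof \cite{harvey} of an extension theorem of
Shiffman \cite{shiffman}.

\section{Preliminaries}
\label{prelim}

Moduli spaces are regarded as stacks, so local statements refer to the bases of
Kuranishi families. Set $\Mtilde_g=\Mbar_g-\D_0$. Its points are the curves of
compact type. We shall use three general theorems.

\begin{theorem}[Harer \cite{harer}, Arbarello--Cornalba \cite{arb-corn}]
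\label{pic}
If $g\ge3$, then $\Pic\Mbar_g$ is freely generated by
$\lambda,\d_0,\dots,\d_{[g/2]}$.
\end{theorem}

This applies to holomorphic line bundles, by GAGA for proper Deligne--Mumford
stacks \cite[Thm.~A.1]{hall}.

\begin{theorem}[Griffiths, see {\cite[Ch.~7]{voisin}}]
\label{griffiths}
The Abel--Jacobi invariants of a family of homologically trivial cycles in a
smooth projective family form a holomorphic section of the bundle of intermediate
jacobians. If the Hodge structures are twisted to have weight $-1$, the derivative
of each local holomorphic lift of this section takes values in $F^{-1}$.
\end{theorem}

\begin{theorem}[Harvey \cite{harvey}]
\label{harvey}
A closed positive $(1,1)$-current on the complement of an analytic subset of
codimension $\ge2$ in a complex manifold extends to a closed positive current on
the whole manifold.
\end{theorem}

We also need the classical description of abelian differentials near a nodal
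curve \cite[Ch.~III]{fay}. Let $C_0$ be a stable curve with at most one
non-separating node, and let $\cC\to U$ be its Kuranishi family over a small
polydisk. Near the non-separating node, $\cC$ has equation $xy=t$, where $t$ is a
coordinate on $U$. Set $U^\ast=U-\{t=0\}$.

Choose simple closed curves $a_k,b_k$ $(1\le k\le g)$ on the nearby fibers, with
$a_k$ crossing $b_k$ once, positively, and with no other intersections. Take
$a_1$ to be a circle $|x|=\text{const}$ and $b_1$ to run once through the neck
$xy=t$. Apart from this, all the curves are to stay away from the nodes. The
differentials $\w_1,\dots,\w_g$ with $\int_{a_k}\w_j=\d_{jk}$ are a holomorphic
frame of the Hodge bundle over $U$. The symmetric matrix
$\Omega_{jk}=\int_{b_k}\w_j$ has the following properties:
\begin{equation}
\label{periods}
\parbox{0.82\textwidth}{the entries other than $\Omega_{11}$ are holomorphic on
$U$, and so is $\Omega_{11}-(\log t)/2\pi i$; the block
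$(\Im\Omega_{jk})_{j,k\ge2}$ is positive definite on $U$.}
\end{equation}
If $C_0$ is of compact type, there is no $t$ and we set $U^\ast=U$. In that case
$\Omega$ is holomorphic and $\Im\Omega$ is positive definite on all of $U$.

\section{Some Linear Algebra}
\label{lin_alg}

Let $C$ be a curve of compact type and let $H=H_1(C,\Z)$, with intersection form
$x\cdot y$. Let $a_k,b_k$ be a symplectic basis and $a_k^\ast,b_k^\ast$ the dual
basis. Set $\theta=\sum a_k\wedge b_k$ and
$$
V=\Lambda^3H/(\theta\wedge H).
$$
On $\Lambda^3H$ we have the form
$\bil{x_1\wedge x_2\wedge x_3}{y_1\wedge y_2\wedge y_3}=\det(x_i\cdot y_j)$
and the contraction
$c(x\wedge y\wedge z)=(x\cdot y)z+(y\cdot z)x+(z\cdot x)y$. Define
$$
q(u,v)=(g-1)\bil uv-c(u)\cdot c(v).
$$
One checks on a basis that $\bil u{\theta\wedge y}=c(u)\cdot y$ and
$c(\theta\wedge y)=(g-1)y$. So $q$ descends to an integral skew form on $V$. It
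equals $(g-1)\bil uv$ when $u$ and $v$ are orthogonal to $\theta\wedge H$, and is
therefore the form used in \cite{hain-reed}.

\begin{lemma}
\label{q_value}
Let $H=H'\oplus H''$ be an orthogonal decomposition with $H'$ of rank $2h$, and
write $\theta=\theta'+\theta''$ accordingly. If $x,y\in H'$, then
$$
q(x\wedge\theta'',y\wedge\theta'')=(g-h)(h-1)\,x\cdot y.
$$
\end{lemma}

\begin{proof}
We have $\bil{x\wedge\theta''}{y\wedge\theta''}=(g-h)\,x\cdot y$ and
$c(x\wedge\theta'')=(g-h)x$.
\end{proof}

Let $F\subset H_\C$ be the annihilator of the holomorphic differentials. It is
Lagrangian, and $H_\C=F\oplus\Fbar$. Both $\Lambda^3H$ and $V$ have Hodge
structures of weight $-1$, in which the part of type $(p,-1-p)$ is the image of
$\Lambda^{p+2}F\otimes\Lambda^{1-p}\Fbar$. Thus $F^0$ is the image of
$F\wedge F\wedge H_\C$, and
\begin{equation}
\label{hodge_riemann}
V_\C=V_\R\oplus F^0V,\qquad q(F^0V,F^0V)=0,\qquad
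-i\,q(v,\overline v)\ge0\ \text{ for } v\in V^{-1,0}.
\end{equation}
For the inequality, choose a basis of $\Fbar$ with
$e_j\cdot\overline e_k=i\d_{jk}$. The vectors $e_j\wedge e_k\wedge\overline e_l$
with $j<k$ are then orthonormal for $-i\bil{v}{\overline v}$.

The intermediate jacobian of $V$ is
$$
J(V)=V_\C/(V+F^0V)=V_\R/V.
$$

\section{The Fundamental Normal Function}
\label{normal}

Let $C$ be of compact type and set $J=\Jac C=H_\R/H$. We regard a class
$\xi\in H^1(C,\C)$ both as an invariant $1$-form on $J$ and as a harmonic form on
the components of $C$. A base point $p$ gives an Abel map $w:C\to J$, namely
$w(r)=\int_p^r$, with $w^\ast\xi=\xi$ and $[w_\ast C]=\theta$. Choose a $3$-chain
$\G$ with
$$
\del\G=w_\ast C-(-w)_\ast C .
$$
Integration of invariant $3$-forms over $\G$ is an element $u\in\Lambda^3H_\R$,
well defined modulo $\Lambda^3H$. If $w$ is translated by $v\in H_\R$, each of
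the two halves of the cycle sweeps out a prism, and $u$ changes by
$2v\wedge\theta$. So the image
$$
\nu(C)\in V_\R/V=J(V)
$$
of $u$ does not depend on $p$. Over $\M_g$ the section $\nu$ is the normal
function of the Ceresa cycle.

To compute $u$, represent the symplectic basis by simple closed curves in the
smooth locus of $C$ that meet as in Section~\ref{prelim}, and thicken them to
thin annuli which miss $p$. Choose smooth functions $\phi_k,\psi_k:C\to\R/\Z$
whose differentials represent $a_k^\ast$ and $b_k^\ast$, with $\phi_k=0$ off the
annulus about $b_k$ and $\psi_k=0$ off the annulus about $a_k$. For
$\xi\in H^1(C,\C)$ set
$$
\xi^0=\sum_k\big(\xi(a_k)\,d\phi_k+\xi(b_k)\,d\psi_k\big),\qquad
P_\xi(r)=\int_p^r(\xi-\xi^0).
$$
The function $P_\xi$ is single valued, since $\xi$ and $\xi^0$ have the same
periods.

\begin{proposition}
\label{formula}
One can choose $\G$ so that, for all holomorphic differentials $\w,\w'$ and all
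$\eta\in H^1(C,\C)$,
$$
u(\w\wedge\w'\wedge\eta)
=2\int_C\big(P_\w\,(\w')^0-P_{\w'}\,\w\big)\wedge\eta^0 .
$$
\end{proposition}

\begin{proof}
Define $w^0:C\to J$ by $w^0=\sum(\phi_ka_k+\psi_kb_k)$. Then $w=w^0+P$, where
$P:C\to H_\R$ is given by $\xi\circ P=P_\xi$. Let $K$ be the $3$-chain
$(\tau,r)\mapsto w^0(r)+\tau P(r)$, $0\le\tau\le1$, so that
$\del K=w_\ast C-w^0_\ast C$.

The image of $w^0$ lies in the union $W$ of the $2$-tori spanned by the pairs
$a_k,b_k$. Since $-1$ acts trivially on $H_2(W)$, the cycle
$w^0_\ast C-(-w^0)_\ast C$ bounds a chain $K'$ in $W$. Take
$\G=K-(-1)_\ast K+K'$. Every $3$-form vanishes on $K'$, and $-1$ changes the sign
of invariant $3$-forms. Hence $u=2\int_K$.

Given $\xi_1,\xi_2,\xi_3$, write $P_j=P_{\xi_j}$ and
$\xi_j^\tau=\xi_j^0+\tau\,dP_j$, so that $\xi_j^1=\xi_j$. The pullback of $\xi_j$
to $[0,1]\times C$ is $P_j\,d\tau+\xi_j^\tau$. So
$\int_K\xi_1\wedge\xi_2\wedge\xi_3$ is the integral, along the diagonal of the
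cube $[0,1]^3$, of the $1$-form
$$
\mu=\sum_{\text{cyclic}}
\Big(\int_CP_1\,\xi_2^{\tau_2}\wedge\xi_3^{\tau_3}\Big)\,d\tau_1 .
$$
This form is closed: the coefficient of $d\tau_2\wedge d\tau_1$ in $d\mu$ is
$\int_Cd(P_1P_2)\wedge\xi_3^{\tau_3}=0$, and likewise for the others. We may
therefore integrate along three edges of the cube instead, which gives
$$
\int_K\xi_1\wedge\xi_2\wedge\xi_3=\int_C\big(P_1\,\xi_2^0\wedge\xi_3^0
+P_2\,\xi_3^0\wedge\xi_1+P_3\,\xi_1\wedge\xi_2\big).
$$
When $\xi_1$ and $\xi_2$ are holomorphic, the last term vanishes.
\end{proof}

\section{The Biextension Bundle}
\label{biext}

Write $\e(x)=\exp(2\pi ix)$.

\begin{definition}
The line bundle $\Bhat\to J(V)$ is the quotient of $V_\C\times\C$ by the
relations
$$
(z,\zeta)\equiv\big(z+v,\ \e(q(v,z))\,\zeta\big),\qquad
(z,\zeta)\equiv\big(z+f,\ \e(q(z,f))\,\zeta\big),
$$
where $v\in V$ and $f\in F^0V$. Its metric is given by $|(u,\zeta)|=|\zeta|$ for
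$u\in V_\R$. The \emph{biextension line bundle} is $\B=\nu^\ast\Bhat$.
\end{definition}

This is the homogeneous space $G_\Z\bs G/F^0G$ of \cite[\S7]{hain-reed} written
in coordinates. There $G=V_\C\times\C$ has the product
$(u,m)(v,n)=(u+v,m+n+q(u,v))$, and $\zeta=\e(m)$. The points of norm $1$ are the
biextensions that split over $\R$ \cite{hain:heights}.

Consider a family of such Hodge structures over a complex manifold, and a
holomorphic section of the bundle of tori $J(V)$. A holomorphic lift $z$ of the
section to the flat bundle $V_\C$ gives a holomorphic frame $s_z=(z,1)$ of the
pullback of $\Bhat$. Write $z=u+f$ with $u\in V_\R$ and $f\in F^0V$. Then
\begin{equation}
\label{norm}
s_z=\e(-q(u,f))\,(u,1),\qquad\text{so}\qquad \log|s_z|=2\pi\,q(u,\Im z).
\end{equation}

\begin{proposition}
\label{curvature}
The Chern form of the pullback of $\Bhat$ is $q(du,du)$. The Chern form of $\B$
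is semi-positive on $\M_g$.
\end{proposition}

Here $q(du,du)=\sum q(v_I,v_J)\,du^I\wedge du^J$ if $u=\sum u^Iv_I$ in a flat
basis. In particular, $\Bhat$ has Chern class $2q$ on each fiber, as in
\cite{hain-reed}.

\begin{proof}
Define a unitary connection by $\nabla(u,1)=-2\pi i\,q(u,du)\,(u,1)$. By
(\ref{norm}),
$$
\nabla s_z=-2\pi i\,\big(q(du,f)+q(u,dz)\big)\,s_z .
$$
Since $F^0V$ is a holomorphic subbundle, $\delbar u=-\delbar f$ takes values in
$F^0V$, and so $q(\delbar u,f)=0$. Thus $\nabla s_z$ has type $(1,0)$, and
$\nabla$ is the Chern connection. Its curvature is $-2\pi i\,q(du,du)$. This
proves the first assertion.

Over $\M_g$, both $dz$ and $df$ take values in $F^{-1}V$, the first by
Theorem~\ref{griffiths} and the second by the Leibniz rule. As $du$ is real, it
takes values in $V^{-1,0}\oplus V^{0,-1}$. So $\delbar u$ lies in $V^{0,-1}$ and
$\del u$ in $V^{-1,0}$. Hence $q(du,du)=2q(\del u,\delbar u)$, which is
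semi-positive by (\ref{hodge_riemann}).
\end{proof}

\section{A Frame at the Boundary}
\label{frame}

Let $\cC\to U$ be as in Section~\ref{prelim}. The fibers over $U^\ast$ are of
compact type, so $\nu$ is defined at every point of $U^\ast$.

\begin{proposition}
\label{local}
Over $U^\ast$ the section $\nu$ has a single valued holomorphic lift $z$ such
that $\log|s_z|$ extends continuously to $U$.
\end{proposition}

We write the proof for the case where $C_0$ has a non-separating node. If it has
none, the same construction applies with everything about $t$, $N$ and $A$ below
omitted, and the assertion about $|s_z|$ is immediate.

\subsection{The lift}

Scale the coordinates so that the chart $xy=t$ contains $|x|,|y|\le2$. Let $N$ be
the neck $|x|,|y|<1$. Take the annulus about $a_1$ to be $A=\{1\le|x|\le2\}$, and
take $\psi_1$ to be a function of $|x|$ on it. Choose all the $\phi_k$ and
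$\psi_k$ to be smooth on $\cC-N$ and zero near the separating nodes. Only the
annulus about $b_1$ meets $N\cup A$, besides $A$ itself. On each fiber with
$t\neq0$, close up $b_1$ and $\phi_1$ through $N$ in any way. Let the base point
$p$ be a holomorphic section that avoids the nodes, the neck and the annuli.

Let $u$ be as in Proposition~\ref{formula}, and set
$$
b_k'=b_k-\sum_l\Omega_{kl}\,a_l\in F.
$$
The basis $a_k,b_k'$ of $H_\C$ is dual to the basis $\w_k,b_k^\ast$. It is single
valued on $U^\ast$, because going around $t=0$ adds $a_1$ to $b_1$ and $1$ to
$\Omega_{11}$. Expand $u$ in this basis and discard the terms with two or three
factors $b'_k$, which lie in $F^0$. What remains is a lift of $\nu$:
\begin{equation}
\label{lift}
z=\sum_{i<j<k}u(\w_i\wedge\w_j\wedge\w_k)\;a_i\wedge a_j\wedge a_k
+\sum_{i<j,\ k}u(\w_i\wedge\w_j\wedge b_k^\ast)\;a_i\wedge a_j\wedge b_k' .
\end{equation}

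\begin{lemma}
\label{coefficients}
The coefficients in (\ref{lift}) are single valued and extend holomorphically to
$U$. If $2\le i<j$, the coefficient of $a_i\wedge a_j\wedge b_1'$ is divisible by
$t$.
\end{lemma}

\begin{proof}
Write $P_i=P_{\w_i}$, and note that $\w_i^0=d\phi_i+\sum_l\Omega_{il}\,d\psi_l$.
We first show that
\begin{equation}
\label{continuity}
\parbox{0.82\textwidth}{$\w_i^0$ and $P_i$ are single valued and continuous on
$\cC-N$ when $i\ge2$, and on $\cC-(N\cup A)$ when $i=1$.}
\end{equation}
For $\w_i^0$ this follows from (\ref{periods}), since $\Omega_{11}$ occurs only
in the term $\Omega_{11}\,d\psi_1$ of $\w_1^0$, which is supported in $A$. The
fibers of both sets are connected, as the node is non-separating. So $P_i$ can be
computed along paths inside them, and we need only look at what happens when a
path crosses a separating node $x'y'=t'$. There we can write
$$
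\w_i=\big(G_0+x'G_1(x')+y'G_2(y')\big)\,dx'/x',
$$
with $G_0,G_1,G_2$ depending holomorphically on the point of $U$. The vanishing
cycle is homologous to zero, so $G_0=0$. Thus $\w_i=G_1\,dx'-G_2\,dy'$ has a
primitive that is holomorphic on $\cC$ near the node. This proves
(\ref{continuity}).

Now let $i<j$, so that $j\ge2$, and consider
$$
u(\w_i\wedge\w_j\wedge\eta)=2\int(P_i\,\w_j^0-P_j\,\w_i)\wedge\eta^0 .
$$
If $\eta$ is $a_k^\ast$ or $b_k^\ast$ with $k\ge2$, the support of $\eta^0$ avoids
$N\cup A$ and the nodes. The integral is then continuous on $U$ by
(\ref{continuity}). If $\eta=b_1^\ast$, then $\eta^0=d\psi_1$ is supported in $A$,
where $\w_j^0=\Omega_{j1}\,d\psi_1$. So the term containing $P_i$ drops out, and
\begin{equation}
\label{neck}
u(\w_i\wedge\w_j\wedge b_1^\ast)=-2\int_AP_j\,\w_i\wedge d\psi_1
\end{equation}
is again continuous on $U$. In the first sum of (\ref{lift}) we have $k\ge3$, so
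that $\w_k=a_k^\ast+\sum_l\Omega_{kl}\,b_l^\ast$ involves neither $a_1^\ast$ nor
$\Omega_{11}$. Hence every coefficient of $z$ is single valued and continuous on
$U$.

Over the locus of smooth curves, the class of $u$ in the intermediate jacobian of
$\Lambda^3H$ is holomorphic by Theorem~\ref{griffiths}. The section $z$ is a
continuous lift of it to a holomorphic complement of $F^0$, and so is holomorphic
there. By Riemann's extension theorem its coefficients are holomorphic on $U$.

Finally, let $t=0$ and $2\le i<j$. The differentials $\w_i$ and $\w_j$ have period
zero on $a_1$, so they are holomorphic on the disk $|x|\le2$, $y=0$. On each
circle $|x|=\text{const}$ in $A$, the function $P_j$ differs by a constant from a
holomorphic primitive of $\w_j$ on this disk. By Cauchy's theorem, $P_j\,\w_i$ has
integral zero over each such circle. So (\ref{neck}) vanishes when $t=0$.
\end{proof}

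\subsection{The norm}

It remains to show that $\log|s_z|$ extends continuously. We do this by passing to
a basis in which the Hodge structure is constant.

Write $\Im\Omega=RR^T$, where $R$ is upper triangular with positive diagonal, and
put $\rho=R_{11}$. Solving for $R$ from the bottom right corner and using
(\ref{periods}), we see that all entries other than $\rho$ extend continuously to
$U$, that the block $(R_{jk})_{j,k\ge2}$ stays invertible, and that
\begin{equation}
\label{rho}
\rho^2=\frac1{2\pi}\log\frac1{|t|}+(\text{a continuous function on }U).
\end{equation}
In particular, $1/\rho$, $t\rho$ and all entries of $R^{-1}$ extend continuously to
$U$. Define
$$
\tilde a_l=\sum_kR_{kl}\,a_k,\qquad \tilde b_l=\sum_k(R^{-1})_{lk}\,b_k' .
$$
Then $\Im\tilde b_l=-\tilde a_l$, and $\tilde a_l,\Re\tilde b_l$ is a symplectic
basis of $H_\R$. In this basis $F$ is the span of the vectors
$\Re\tilde b_l-i\tilde a_l$. So $\theta$, $q$, $F^0$ and the real structure all
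have constant expressions. By (\ref{norm}), $\log|s_z|$ is a fixed quadratic form
in the real and imaginary parts of the coordinates of $z$.

Call a section \emph{tame} if its coordinates with respect to this basis extend
continuously to $U$. We have to show that $z$ is tame. From
$$
a_k=\sum_l(R^{-1})_{lk}\,\tilde a_l,\qquad b_k'=\sum_lR_{kl}\,\tilde b_l
$$
we read off that all the $a_k$, the $b_k'$ with $k\ge2$, and $b_1'/\rho$ are tame,
and that $\rho a_1=\tilde a_1$. Therefore
$$
a_1\wedge b_1'=\tilde a_1\wedge(b_1'/\rho)\qquad\text{and}\qquad
t\,b_1'=(t\rho)(b_1'/\rho)
$$
are tame as well. By Lemma~\ref{coefficients}, each term of (\ref{lift}) that
contains $b_1'$ contains either $a_1$ or a factor $t$. So $z$ is tame, and
Proposition~\ref{local} is proved. \qed

\section{The Extension}
\label{extension}

\begin{proposition}
\label{exists}
The bundle $\B$ has a unique extension $\Bbar$ to $\Mbar_g$ whose metric is
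continuous over $\Mbar_g-\D_0^\sing$. Over $\Mtilde_g$ it is $\nu^\ast\Bhat$, and
its metric is smooth there.
\end{proposition}

\begin{proof}
By Proposition~\ref{local}, $\nu$ is holomorphic on $\Mtilde_g$. So
$\nu^\ast\Bhat$ is a holomorphic line bundle there with a smooth metric. Near a
point of $\D_0-\D_0^\sing$, extend it by declaring $s_z$ to be a frame. The metric
is then continuous. Two frames whose norms extend continuously and positively
across a divisor differ by a function that is bounded and bounded away from zero,
and such a function extends to a unit. So these local extensions are unique. They
therefore glue, compatibly with automorphisms, to a line bundle on
$\Mbar_g-\D_0^\sing$.

Now let $U$ be a polydisk about a point of $\D_0^\sing$, and let
$Z=U\cap\D_0^\sing$, which has codimension $2$. If $s$ is a local frame on $U-Z$,
then $-\log|s|^2$ is continuous. It is plurisubharmonic off the boundary divisor
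by Proposition~\ref{curvature}, and hence everywhere. So
$-i\del\delbar\log|s|^2$ defines a closed positive current on $U-Z$. By
Theorem~\ref{harvey}, this current equals $i\del\delbar\chi$ for a
plurisubharmonic function $\chi$ on $U$. The functions $\log|s|^2+\chi$ are
pluriharmonic, so $e^\chi|\cdot|^2$ is a flat metric. As $U-Z$ is simply
connected, the bundle is trivial on $U-Z$ and extends to $U$. By Hartogs' theorem
these extensions are unique, so they glue as before.
\end{proof}

By Theorem~\ref{pic}, there are integers $n$ and $r_h$ such that
\begin{equation}
\label{class}
c_1(\Bbar)=n\lambda+\sum_{h=0}^{[g/2]}r_h\,\d_h .
\end{equation}
To finish the proof of Theorem~\ref{main} we must compute them. This is done in
Sections~\ref{interior} and~\ref{last}.

\section{Theorem~\ref{main} implies Theorem~\ref{asym}}

By Theorem~\ref{main}, the bundle $\Bbar\otimes\L^{\otimes-(8g+4)}$ has a
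meromorphic section $\epsilon$ with divisor $\sum r_h\D_h$, where $r_0=-g$ and
$r_h=-4h(g-h)$ for $h>0$. By definition, $\beta_g=\log|\epsilon|$ up to a
constant.

Since $X$ is smooth, the disk $\disk$ is transverse to the divisor $\D_h$ that
contains $X_0$. Near the origin,
$$
\epsilon=t^{r_h}\,s\otimes(\w_1\wedge\dots\wedge\w_g)^{\otimes-(8g+4)},
$$
where $s$ is a frame of $\Bbar$. The function $\log|s|$ is continuous, and
$\|\w_1\wedge\dots\wedge\w_g\|^2=\det\Im\Omega$ by Riemann's bilinear relations.
Thus
$$
\beta_g(X_t)\sim r_h\log|t|-(4g+2)\log\det\Im\Omega .
$$
When $h>0$ the last term is continuous. When $h=0$ we have
$\log\det\Im\Omega\sim\log\rho^2\sim\log\log(1/|t|)$ by (\ref{rho}). \qed

\section{The Coefficient of $\D_h$ when $h>0$}
\label{interior}

\begin{proposition}
\label{coeff}
If $1\le h\le g/2$, then $r_h=-4h(g-h)$.
\end{proposition}

\begin{proof}
Fix a smooth curve $C'$ of genus $m=g-h\ge2$ and a smooth pointed curve $C''$ of
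genus $h$. Attaching $C''$ at a variable point $r\in C'$ gives a map
$C'\to\Mtilde_g$. The Hodge bundle of this family is trivial. The only boundary
divisor that it meets is $\D_h$, whose normal bundle pulls back to the tangent
bundle of $C'$. So the degree of (\ref{class}) on $C'$ is $(2-2m)\,r_h$.

The decomposition $H=H_1(C')\oplus H_1(C'')$ is constant. Normalize the Abel map
so that its restriction $w'$ to $C'$ does not depend on $r$. As $r$ moves, the
image of $C'$ stays fixed, while the image of $C''$, whose class is $\theta''$, is
translated by $w'(r)$. Exactly as in Section~\ref{normal}, this gives
$$
du=2\,dw'\wedge\theta'',\qquad
dw'=\sum_{k=1}^m(a_k^\ast\otimes a_k+b_k^\ast\otimes b_k),
$$
where $a_k,b_k$ is a symplectic basis of $H_1(C')$ and $a_k^\ast,b_k^\ast$ are the
dual harmonic forms on $C'$. By Proposition~\ref{curvature} and
Lemma~\ref{q_value},
$$
\deg\Bbar|_{C'}=\int_{C'}q(du,du)
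=4h(m-1)\int_{C'}2\sum_{k=1}^ma_k^\ast\wedge b_k^\ast=8hm(m-1).
$$
Hence $r_h=-4hm$.
\end{proof}

\section{The Coefficients of $\lambda$ and $\D_0$}
\label{last}

Let $T$ be a complete curve mapping to $\Mbar_g-\D_0^\sing$, but not into $\D_0$.
Suppose that $du=0$ in $V_\R$ away from the finitely many points over $\D_0$. For
a local frame $s$ of $\Bbar|_T$, the function $\log|s|$ is then continuous, and it
is harmonic off a finite set. So it is harmonic, and $\deg\Bbar|_T=0$. We apply
this to two pencils.

\subsection*{Elliptic tails}
Take a general pencil of plane cubics, and attach each member, at a fixed base
point of the pencil, to a fixed smooth pointed curve $C''$ of genus $g-1$. The
pencil has $12$ singular members, each with one node, and the base point gives a
section of self-intersection $-1$. The degrees of $\lambda,\d_0,\d_1$ are
$1,12,-1$, and the other $\d_h$ have degree $0$ \cite[Ch.~3F]{harris-morrison}.

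Normalize the Abel map to send the point of attachment to $0$. The image of a
smooth cubic is then a subgroup, which $-1$ preserves together with its
orientation. So the cubic contributes nothing to the Ceresa cycle, and $\G$ can be
taken to be a fixed chain in $\Jac C''$. Thus $u$ is constant, and
\begin{equation}
\label{elliptic}
n+12r_0-r_1=0 .
\end{equation}

\subsection*{Hyperelliptic curves}
Take a Lefschetz pencil of curves of bidegree $(2,g+1)$ in $\P^1\times\P^1$. They
have genus $g$. Each singular member has a single node. It is irreducible, as the
two parts of a reducible curve of this bidegree have intersection number at least
$2$. So $\d_h$ has degree $0$ for $h>0$. The total space $S$ is the blow-up of
$\P^1\times\P^1$ in $4g+4$ points. Therefore
$$
\deg\lambda=\chi(\O_S)+g-1=g,\qquad
\deg\d_0=\chi_{\mathrm{top}}(S)-2(2-2g)=8g+4 .
$$

The smooth members are hyperelliptic. If the base point of the Abel map is a
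Weierstrass point, then $-w$ is the composite of $w$ with the hyperelliptic
involution, and the Ceresa cycle is zero. Thus $\nu=0$, and
\begin{equation}
\label{hyperelliptic}
g\,n+(8g+4)\,r_0=0 .
\end{equation}

\medskip

By Proposition~\ref{coeff}, $r_1=-4(g-1)$. Eliminating $n$ from (\ref{elliptic})
and (\ref{hyperelliptic}) gives $(4g-4)\,r_0=g\,r_1$. Hence $r_0=-g$ and $n=8g+4$.
Together with Propositions~\ref{exists} and~\ref{coeff}, this proves
Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{arb-corn}
E.~Arbarello, M.~Cornalba: \emph{The Picard groups of the moduli spaces of
curves}, Topology 26 (1987), 153--171.

\bibitem{brosnan-pearlstein}
P.~Brosnan, G.~Pearlstein: \emph{Jumps in the Archimedean height}, Duke Math.\ J.
168 (2019), 1737--1842; arXiv:1701.05527.

\bibitem{corn-har}
M.~Cornalba, J.~Harris: \emph{Divisor classes associated to families of stable
varieties, with applications to the moduli space of curves}, Ann.\ Sci.\ \'Ecole
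Norm.\ Sup.\ 21 (1988), 455--475.

\bibitem{fay}
J.~Fay: \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math.\ 352,
Springer, 1973.

\bibitem{grush-zak}
S.~Grushevsky, D.~Zakharov: \emph{The double ramification cycle and the theta
divisor}, Proc.\ Amer.\ Math.\ Soc.\ 142 (2014), 4053--4064; arXiv:1206.7001.

\bibitem{hain:heights}
R.~Hain: \emph{Biextensions and heights associated to curves of odd genus}, Duke
Math.\ J. 61 (1990), 859--898.

\bibitem{hain:normal}
R.~Hain: \emph{Normal functions and the geometry of moduli spaces of curves},
Handbook of Moduli, Vol.~I, International Press, 2013; arXiv:1102.4031.

\bibitem{hain-reed}
R.~Hain, D.~Reed: \emph{On the Arakelov geometry of moduli spaces of curves},
J.~Differential Geom.\ 67 (2004), 195--228; arXiv:math/0211097.

\bibitem{hall}
J.~Hall: \emph{Generalizing the GAGA principle}, arXiv:1101.5123.

\bibitem{harer}
J.~Harer: \emph{The second homology group of the mapping class group of an
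orientable surface}, Invent.\ Math.\ 72 (1983), 221--239.

\bibitem{harris}
B.~Harris: \emph{Harmonic volumes}, Acta Math.\ 150 (1983), 91--123.

\bibitem{harris-morrison}
J.~Harris, I.~Morrison: \emph{Moduli of Curves}, Graduate Texts in Math.\ 187,
Springer, 1998.

\bibitem{harvey}
R.~Harvey: \emph{Removable singularities for positive currents}, Amer.\ J.
Math.\ 96 (1974), 67--78.

\bibitem{dejong:second}
R.~de~Jong: \emph{Second variation of Zhang's $\lambda$-invariant on the moduli
space of curves}, Amer.\ J. Math.\ 135 (2013), 275--290; arXiv:1002.1618.

\bibitem{dejong:asymptotic}
R.~de~Jong: \emph{Asymptotic behavior of the Kawazumi--Zhang invariant for
degenerating Riemann surfaces}, arXiv:1207.2353.

\bibitem{dejong-shokrieh}
R.~de~Jong, F.~Shokrieh: \emph{Jumps in the height of the Ceresa cycle},
arXiv:2104.10060.

\bibitem{lear}
D.~Lear: \emph{Extensions of normal functions and asymptotics of the height
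pairing}, Ph.D.\ thesis, University of Washington, 1990.

\bibitem{morita}
S.~Morita: \emph{A linear representation of the mapping class group of orientable
surfaces and characteristic classes of surface bundles}, in Topology and
Teichm\"uller Spaces, World Scientific, 1996, 159--186.

\bibitem{moriwaki}
A.~Moriwaki: \emph{Relative Bogomolov's inequality and the cone of positive
divisors on the moduli space of stable curves}, J. Amer.\ Math.\ Soc.\ 11 (1998),
569--600.

\bibitem{muller}
F.~M\"uller: \emph{The pullback of a theta divisor to $\Mbar_{g,n}$},
arXiv:1203.3102.

\bibitem{pulte}
M.~Pulte: \emph{The fundamental group of a Riemann surface: mixed Hodge structures
and algebraic cycles}, Duke Math.\ J. 57 (1988), 721--760.

\bibitem{shiffman}
B.~Shiffman: \emph{Extension of positive line bundles and meromorphic maps},
Invent.\ Math.\ 15 (1972), 332--347.

\bibitem{voisin}
C.~Voisin: \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge
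University Press, 2003.

\bibitem{wilms}
R.~Wilms: \emph{Degeneration of Riemann theta functions and of the Zhang--Kawazumi
invariant with applications to a uniform Bogomolov conjecture}, arXiv:2101.04024.

\end{thebibliography}

\end{document}
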